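\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\lm}{\lambda}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Specializations and Refinements of the Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a method for converting a linear relation among graphs, such as a modular relation for the Tutte symmetric function $XB$, into a single pair of simple graphs with equal invariants.

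Using it, we show that every nonzero homogeneous symmetric function with coefficients in $\QQ[t]$ divides a nonzero difference $XB_G-XB_{G'}$, where $G$ and $G'$ are connected simple graphs. Consequently, a specialization of $XB$ is as strong as $XB$ if and only if it is injective in every degree. In particular, Loebl's conjecture that the $q$-dichromate is equivalent to the $U$-polynomial is false. We also find connected simple graphs with the same $U$-polynomial and different $V$-functions. This answers, for simple graphs, the question of Merino and Noble of whether the strong $U$-polynomial is stronger than the $U$-polynomial.
\end{abstract}

\section{Introduction}

Stanley's \emph{Tutte symmetric function} $XB_G$ \cite{stanley2} contains both the Tutte polynomial of a graph $G$ and its chromatic symmetric function $X_G$ \cite{stanley}. It is the partition function of the Potts model in an arbitrary external field. Several invariants that were defined independently have turned out to carry exactly the same information, among them the $U$-polynomial of Noble and Welsh \cite{noble} and Brylawski's polychromate \cite{sarm}. Two further equivalences have been in question, one with an apparently weaker invariant and one with an apparently stronger one.

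The weaker invariant is the \emph{$q$-dichromate}, in which the external field is a geometric progression. Loebl conjectured in 2007 that it is equivalent to the $U$-polynomial \cite{loebl} (see also \cite[Section 2.3]{sereni}). Klazar, Loebl and Moffatt \cite{klm} disproved a stronger conjecture about integer partitions, and showed that a different, doubly exponential field does give an equivalent invariant. To our knowledge the original conjecture has remained open. Closely related specializations have been studied for trees \cite{bingham, loehr}.

The stronger invariant is the \emph{strong $U$-polynomial}, a common refinement of the $U$-polynomial and Tutte's $V$-function \cite{ring}. Merino and Noble \cite{merino} proved that it is equivalent to the corresponding refinements of $XB$ and of the polychromate \cite{br}, and asked whether it separates any two loopless graphs with the same $U$-polynomial. These invariants were recently compared by Kirillov, Nenashev, Shapiro and Vaintrob \cite{loopy}, who also refuted a second conjecture of Loebl, on chordal graphs. As far as we know, all separating pairs found so far, including theirs, have loops or multiple edges.

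In this paper we settle both problems by building on the \emph{modular relations} of Crew and Spirkl \cite{crew}. These are linear combinations of graphs on a common vertex set that remain in the kernel of $XB$ however the graphs are extended. Crew and Spirkl characterized them by a test on set partitions, and showed by attaching large \emph{clouds} of vertices that any failure of the test can be detected. They also proved that the difference of two distinct simple graphs is never a modular relation, so modular relations do not directly provide pairs of graphs. Our observation is that a relation with $m$ terms makes an $m\times m$ determinant vanish. If the $m$ terms are placed side by side in a graph that is symmetric under the alternating group, this determinant becomes the difference of just two graphs.

Section 2 gives the necessary background. In Section 3 we prove the determinant formula, and use clouds to obtain a converse (Theorem \ref{thm:pairs}). In Section 4 we write an arbitrary homogeneous integer combination of star forests as such a determinant (Theorem \ref{thm:ratio}). This identifies all specializations that are as strong as $XB$ (Corollary \ref{cor:criterion}), and shows that the $q$-dichromate does not even determine $X_G$ (Corollary \ref{cor:loebl}). In Section 5 we show that $XB$ does not determine the $V$-function of a simple graph (Theorem \ref{thm:V}).

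Combining a relation with a symmetry is an old idea. It underlies Tutte's rotors \cite{rotor} and the constructions of \cite{acsz, ore}, and the two twists in Section 3 recall the graphs of Cai, F\"urer and Immerman \cite{cfi}. Viewing a graph with boundary as a vector is standard from the theory of connection matrices \cite{fls}, and Section 4 uses a simple case of Valiant's universality of the determinant \cite{valiant}.

\section{Background}

\subsection{The Tutte Symmetric Function and its Relatives}

Graphs are finite, and are simple unless we say otherwise. We write $[n]=\{1,\dots,n\}$. Let $\Lambda=\bigoplus_n\Lambda^n=\QQ[p_1,p_2,\dots]$ be the ring of symmetric functions in $x_1,x_2,\dots$, where $p_j=\sum_c x_c^j$. An element of $\Lambda[t]$ is \emph{homogeneous of degree $n$} if it lies in $\Lambda^n[t]$. For an integer partition $\lm$, we let $r_1(\lm)$ be its number of parts equal to $1$.

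For a graph $G=(V,E)$ and $A\subseteq E$, let $\mathcal{C}(A)$ be the set of components of $(V,A)$. For a component $C$, let $|C|$ be its number of vertices and let $\nu(C)=|E(C)|-|C|+1$. The Tutte symmetric function is
$$
XB_G=\sum_{\kappa:V\to\ZZ_{>0}}(1+t)^{e(\kappa)}\prod_{v\in V}x_{\kappa(v)}=\sum_{A\subseteq E}t^{|A|}\prod_{C\in\mathcal{C}(A)}p_{|C|},
$$
where $e(\kappa)$ counts the monochromatic edges. Its value at $t=-1$ is $X_G$. Two graphs have the same $XB$ if and only if they have the same $U$-polynomial \cite[Theorem 6.2]{noble}.

For a positive integer $y$, the \emph{$q$-dichromate} is
\begin{equation}\label{eq:qdi}
B_G(t,y,q)=\sum_{A\subseteq E}t^{|A|}\prod_{C\in\mathcal{C}(A)}\frac{1-q^{y|C|}}{1-q^{|C|}}.
\end{equation}
The \emph{strong $U$-polynomial} and the \emph{$V$-function} are
$$
\overline{U}_G=\sum_{A\subseteq E}\prod_{C\in\mathcal{C}(A)}z_{|C|,\nu(C)}
\qquad\text{and}\qquad
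V_G=\sum_{A\subseteq E}\prod_{C\in\mathcal{C}(A)}s_{\nu(C)},
$$
where the $z_{i,j}$ and $s_j$ are indeterminates. Both $XB_G$ and $V_G$ are specializations of $\overline{U}_G$.

Let $\st_j$ be the Tutte symmetric function of the star on $j$ vertices, and let $\st_\lm=\prod_i\st_{\lm_i}$. We set $R=\ZZ[t,\st_1,\st_2,\dots]\subseteq\Lambda[t]$. Since
$$
\st_j=\sum_{i=0}^{j-1}\binom{j-1}{i}t^ip_{i+1}p_1^{j-1-i},
$$
induction on $j$ gives $t^{j-1}p_j\in R$. Hence for every $f\in\Lambda[t]$ there are integers $b\geq1$ and $a\geq0$ with $bt^af\in R$.

\subsection{Potts Models and Gadgets}

A \emph{model} on $N$ colors, over a field $\FF$ of characteristic $0$, is a choice of $x_c,t_c\in\FF$ for each $c\in[N]$. In a coloring, a vertex of color $c$ has weight $x_c$, a monochromatic edge of color $c$ has weight $1+t_c$, and every other edge has weight $1$. The \emph{partition function} $Z(G)$ is the sum, over all colorings $V\to[N]$, of the product of all these weights. Expanding the edge weights gives
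$$
Z(G)=\sum_{A\subseteq E}\prod_{C\in\mathcal{C}(A)}\sum_{c=1}^N x_c^{|C|}t_c^{|E(C)|}.
$$
We need three models, each over a field of rational functions.
\begin{itemize}
\item In the \emph{Tutte model} the $x_c$ and $t$ are indeterminates and $t_c=t$. Then $Z(G)$ is $XB_G$ in $N$ variables.
\item In the \emph{chromatic model} the $x_c$ are indeterminates and $t_c=-1$. Then $Z(G)$ is $X_G$ in $N$ variables.
\item In the \emph{$V$-model} the $t_c$ are indeterminates and $x_c=1/t_c$. Then $Z(G)$ is $V_G$ evaluated at $s_j=\sum_c t_c^{j-1}$.
\end{itemize}

A \emph{$k$-gadget} is a graph $H$ with $k$ distinct vertices labelled $1,\dots,k$, called \emph{terminals}, such that every component contains a terminal. In a given model we regard $H$ as a function on colorings $\omega:[k]\to[N]$. Namely, $H(\omega)$ is the sum, over all extensions of $\omega$ to $V(H)$, of the product of the weights of all edges and all non-terminal vertices. Linear dependence of gadgets always means linear dependence of these functions over $\FF$. The disjoint union $H\sqcup H'$ of a $k$-gadget and a $k'$-gadget is a $(k+k')$-gadget, and its function is the tensor product of the two functions.

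If all vertices are terminals and $N\geq k$, then by the criterion in \cite[Section 3]{crew} a linear relation in the Tutte model with coefficients in $\QQ[t]$ is the same thing as a modular relation for $XB$. We use two such relations on three vertices. Naming a graph on $[3]$ by its edge set, and writing $\Delta=\{12,13,23\}$, they are
\begin{align}
\{13,23\}&=\{13\}+\{12,23\}-\{12\},\label{eq:os}\\
\Delta&=\{13\}+(t+3)\{12,23\}-(t+2)\{12\}-(t+2)\{23\}+(t+1)\emptyset.\label{eq:tri}
\end{align}
The first is the relation $\ell_{os+}$ of \cite{crew}, and the second follows from it and the cycle relation of the same paper. We let
$$
\cT=\big\{\emptyset,\{12\},\{13\},\{23\},\{12,23\}\big\}
$$
be the set of gadgets that appear on the right.

\begin{lemma}\label{lem:tri}
The relations \eqref{eq:os} and \eqref{eq:tri} hold in the Tutte model. In any model with $N\geq3$, let $c$ be a color with $t_c\neq0$, and let $\Omega_c$ be the set of colorings of $[3]$ in which no color other than $c$ is repeated. Then on $\Omega_c$ the gadgets of $\cT$ are linearly independent, and both relations hold with $t=t_c$.
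\end{lemma}

\begin{proof}
In both settings the value of each gadget depends only on the partition of $[3]$ into color classes, and all five partitions occur in $\Omega_c$. With $h=1+t$, the values are as follows.
$$
\begin{array}{c|ccccc}
 & 1|2|3 & 12|3 & 13|2 & 23|1 & 123\\ \hline
\emptyset &1&1&1&1&1\\
\{12\}&1&h&1&1&h\\
\{13\}&1&1&h&1&h\\
\{23\}&1&1&1&h&h\\
\{12,23\}&1&h&1&h&h^2\\
\{13,23\}&1&1&h&h&h^2\\
\Delta&1&h&h&h&h^3
\end{array}
$$
Both relations hold in every column, and the first five rows have determinant $t^5$.
\end{proof}

\section{From Modular Relations to Pairs of Graphs}

We first describe the graphs into which gadgets will be inserted. Throughout, $m\geq2$ and $A_m$ is the alternating group on $[m]$.

\begin{definition}
An \emph{$(m,k)$-frame} is a graph $M$ with a stable set $T=[m]\times Y$, where $Y\supseteq[k]$, such that for every $\gamma\in A_m$ the permutation $(j,v)\mapsto(\gamma(j),v)$ of $T$ extends to an automorphism of $M$.

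Given $k$-gadgets $H_1,\dots,H_m$, we obtain $M[H_1,\dots,H_m]$ from the disjoint union of $M$ and the gadgets by identifying terminal $i$ of $H_j$ with $(j,i)$ for all $i$ and $j$. The two \emph{twists} of $M$ by these gadgets are
$$
G^+=M[H_1,H_2,H_3,\dots,H_m]\qquad\text{and}\qquad G^-=M[H_2,H_1,H_3,\dots,H_m].
$$
\end{definition}

The twists have the same number of vertices. They are simple because $T$ is stable, and they are connected if $M$ is.

For a coloring $\kappa:T\to[N]$, let $\kappa_j:[k]\to[N]$ be given by $\kappa_j(i)=\kappa(j,i)$, and let $x^\kappa=\prod_{v\in T}x_{\kappa(v)}$. We define $M(\kappa)$ as for a gadget with terminal set $T$.

\begin{lemma}\label{lem:det}
In every model,
$$
Z(G^+)-Z(G^-)=\frac{2}{m!}\sum_{\kappa:T\to[N]}x^\kappa M(\kappa)D(\kappa),\qquad\text{where } D(\kappa)=\det\big(H_i(\kappa_j)\big)_{i,j\in[m]}.
$$
\end{lemma}

\begin{proof}
For a permutation $\sigma$ of $[m]$, let $G_\sigma=M[H_{\sigma(1)},\dots,H_{\sigma(m)}]$. Grouping colorings by their restriction to $T$ gives
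$$
Z(G_\sigma)=\sum_\kappa x^\kappa M(\kappa)\prod_{j=1}^mH_{\sigma(j)}(\kappa_j).
$$
Therefore $\sum_\sigma\sgn(\sigma)Z(G_\sigma)=\sum_\kappa x^\kappa M(\kappa)D(\kappa)$. An automorphism of $M$ that extends $\gamma\in A_m$ induces an isomorphism from $G_\sigma$ to $G_{\sigma\gamma^{-1}}$. So $G_\sigma$ is isomorphic to $G^+$ for the $m!/2$ even permutations, and to $G^-$ for the $m!/2$ odd ones.
\end{proof}

In particular, dependent gadgets give twists with equal partition functions. For the converse we need a model in which a vertex can recognize the colors of its neighbors. Suppose that a vertex has $n_c$ neighbors of color $c$ for each $c$, and write $\mathbf{n}=(n_1,\dots,n_N)$. Summing over the color of this vertex gives the factor $p+\rho(\mathbf{n})$, where
$$
p=\sum_{c}x_c\qquad\text{and}\qquad\rho(\mathbf{n})=\sum_{c}x_c\big((1+t_c)^{n_c}-1\big),
$$
with the convention $0^0=1$.

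\begin{definition}\label{def:sep}
A model is \emph{separating} if it has the following two properties.
\begin{itemize}
\item[(a)] Each $x_c$ is transcendental over the field generated by the $x_{c'}$ and $t_{c'}$ with $c'\neq c$.
\item[(b)] If $\mathbf{n}$ and $\mathbf{n}'$ have the same sum, all entries of $\mathbf{n}'$ are even, and $\rho(\mathbf{n})=\rho(\mathbf{n}')$, then $\mathbf{n}$ and $\mathbf{n}'$ have the same support.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sep}
The chromatic model and the $V$-model are separating.
\end{lemma}

\begin{proof}
Property (a) is immediate for both. In the chromatic model, $-\rho(\mathbf{n})$ is the sum of the $x_c$ over the support of $\mathbf{n}$, which gives (b).

In the $V$-model, the summand of $\rho(\mathbf{n})$ indexed by $c$ is a polynomial in $t_c$ alone. It is zero if $n_c=0$, and has degree $n_c-1$ otherwise. Let $\mathbf{n}$ and $\mathbf{n}'$ be as in (b). If $n'_c\neq0$ then $n'_c\geq2$, so comparing degrees in $t_c$ gives $n_c=n'_c$. Since the two vectors have the same sum, they are equal.
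\end{proof}

\begin{theorem}\label{thm:pairs}
Let $H_1,\dots,H_m$ be $k$-gadgets.
\begin{itemize}
\item[(i)] If they are linearly dependent in some model, then in that model $Z(G^+)=Z(G^-)$ for every $(m,k)$-frame.
\item[(ii)] If they are linearly independent in a separating model with $N>4m(k+m)$ colors, then there is a connected $(m,k)$-frame for which $Z(G^+)\neq Z(G^-)$ in that model.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) every $D(\kappa)$ is zero, and we are done by Lemma \ref{lem:det}. For (ii) we construct a family of frames, and show that one of them isolates a single nonzero determinant.

\medskip\noindent\emph{The frames.} Let $P=[k]\cup\{\tau_1,\dots,\tau_m\}$, where the $\tau_i$ are new symbols. Let $Y$ consist of $P$ together with a second copy $v'$ of each $v\in P$. Then $T=[m]\times Y$ has $2m(k+m)$ elements, so $N>2|T|$. For $S\subseteq[m]\times P$, let $\widehat{S}\subseteq T$ consist of $(j,v)$ and $(j,v')$ for all $(j,v)\in S$. Consider the following families of subsets of $[m]\times P$:
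\begin{itemize}
\item for each $v\in P$, the family $\cS_v$ of the sets $\{(j,v)\}$ with $j\in[m]$;
\item for each $v\in P\setminus\{\tau_1\}$, the family $\cS'_v$ of the sets $\{(j,\tau_1),(j,v)\}$ with $j\in[m]$;
\item the family $\cS_*$ of the sets $\{(\gamma(1),\tau_1),\dots,(\gamma(m),\tau_m)\}$ with $\gamma\in A_m$.
\end{itemize}
Each family is invariant under $A_m$, and its members all have the same size.

Choose a positive integer $r_\cS$ for each family $\cS$. Starting from the stable set $T$, add for each family $\cS$ and each $S\in\cS$ a cloud of $r_\cS$ new vertices, each with neighborhood exactly $\widehat{S}$. The result is a frame $M_{\mathbf{r}}$, where $\mathbf{r}=(r_\cS)$. It is connected, since the clouds of the families $\cS'_v$ connect each row $\{j\}\times Y$, and a member of $\cS_*$ meets every row.

Let $\mathbf{n}(S,\kappa)$ record how often $\kappa$ uses each color on $\widehat{S}$. Then
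$$
M_{\mathbf{r}}(\kappa)=\prod_\cS\mu_\cS(\kappa)^{r_\cS},\qquad\text{where }\mu_\cS(\kappa)=\prod_{S\in\cS}\big(p+\rho(\mathbf{n}(S,\kappa))\big).
$$

\medskip\noindent\emph{A reference coloring.} By linear independence there are $\omega_1,\dots,\omega_m:[k]\to[N]$ with $\det(H_i(\omega_j))\neq0$. Define $\kappa^*:T\to[N]$ as follows. Put $\kappa^*(j,i)=\omega_j(i)$ for $i\in[k]$. Give the $m^2$ vertices $(j,\tau_i)$ distinct colors that are not used by any $\omega_j$. Finally put $\kappa^*(j,v')=\kappa^*(j,v)$ for all $v\in P$. Then $D(\kappa^*)\neq0$. For a permutation $\sigma$ of $[m]$, we write $\kappa^*\sigma$ for the coloring $(j,v)\mapsto\kappa^*(\sigma(j),v)$. These $m!$ colorings are distinct.

We claim that
\begin{equation}\label{eq:level}
\mu_\cS(\kappa)=\mu_\cS(\kappa^*)\text{ for all }\cS\quad\Longleftrightarrow\quad\kappa=\kappa^*\gamma\text{ for some }\gamma\in A_m.
\end{equation}
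The implication from right to left holds because the families are invariant under $A_m$.

For the other implication, let $\kappa$ be any coloring of $T$. Since $N>2|T|$, some color $c$ is used by neither $\kappa$ nor $\kappa^*$. Let $\FF'$ be the field generated by the parameters of the colors other than $c$. It contains every $\rho(\mathbf{n}(S,\kappa))$ and $\rho(\mathbf{n}(S,\kappa^*))$, while $p$ is transcendental over $\FF'$ by (a). Thus $\mu_\cS(\kappa)$ and $\mu_\cS(\kappa^*)$ are monic polynomials in $p$ over $\FF'$. In particular $\mu_\cS(\kappa)$ is never zero.

If these two polynomials are equal, then they have the same roots with multiplicity. All entries of $\mathbf{n}(S,\kappa^*)$ are even, so (b) shows that the color sets $\kappa(\widehat{S})$ for $S\in\cS$ are a rearrangement of the color sets $\kappa^*(\widehat{S})$ for $S\in\cS$. Suppose that this holds for every family. We use the families in turn.

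The families $\cS_v$ show that $\kappa(j,v')=\kappa(j,v)$ for all $j$ and $v$. The family $\cS_{\tau_1}$ then gives a permutation $\sigma$ with $\kappa(j,\tau_1)=\kappa^*(\sigma(j),\tau_1)$ for all $j$. Next, fix $j$ and $v\in P\setminus\{\tau_1\}$. By $\cS'_v$ there is an $i$ with
$$
\{\kappa^*(\sigma(j),\tau_1),\,\kappa(j,v)\}=\{\kappa^*(i,\tau_1),\,\kappa^*(i,v)\}.
$$
On $[m]\times P$, the coloring $\kappa^*$ uses the color $\kappa^*(\sigma(j),\tau_1)$ only once. So $i=\sigma(j)$, the set on the right has two elements, and $\kappa(j,v)=\kappa^*(\sigma(j),v)$. Hence $\kappa=\kappa^*\sigma$. Finally, the member $\{(j,\tau_j):j\in[m]\}$ of $\cS_*$ shows that
$$
\{\kappa^*(\sigma(j),\tau_j):j\in[m]\}=\{\kappa^*(\gamma(j),\tau_j):j\in[m]\}
$$
for some $\gamma\in A_m$. The colors $\kappa^*(j,\tau_i)$ are all distinct, so $\sigma=\gamma$. This proves \eqref{eq:level}.

\medskip\noindent\emph{Choosing the cloud sizes.} Suppose that $Z(G^+)=Z(G^-)$ for every $\mathbf{r}$. By Lemma \ref{lem:det},
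$$
\sum_\kappa x^\kappa D(\kappa)\prod_\cS\mu_\cS(\kappa)^{r_\cS}=0\qquad\text{for all }\mathbf{r}.
$$
For distinct vectors $(\mu_\cS)$ with nonzero entries, the functions $\mathbf{r}\mapsto\prod_\cS\mu_\cS^{r_\cS}$ are linearly independent, as one sees by applying the Vandermonde determinant to one coordinate at a time. So the sum of $x^\kappa D(\kappa)$ over the colorings in \eqref{eq:level} is zero. Each of these colorings is obtained from $\kappa^*$ by an even permutation of the rows, which changes neither $x^\kappa$ nor $D(\kappa)$. The sum therefore equals $\frac{m!}{2}x^{\kappa^*}D(\kappa^*)\neq0$, a contradiction.
\end{proof}

\section{Specializations of $XB$}

We now look for gadgets whose determinant is a prescribed symmetric function times a nonzero determinant. The relations \eqref{eq:os} and \eqref{eq:tri} supply the matrix entries $1$ and $t+3$. The entries $\st_\lm$ come from trees attached to a single terminal.

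Let $\ell^i$ be the $1$-gadget in which the terminal is the center of a star with $i$ leaves. In the Tutte model its function is the $i$-th power of $\ell(c)=p_1+tx_c$. Here and below, a symmetric function used as a coefficient is evaluated at $x_1,\dots,x_N$.

\begin{lemma}\label{lem:star}
Let $n\geq1$, let $d=n(n+1)$, and let $\lm\vdash n$. There are a $1$-gadget $g_\lm$ and elements $c_0,\dots,c_d\in R$ with
$$
c_d=1\qquad\text{and}\qquad c_{d-n}=(-1)^{r_1(\lm)}\st_\lm,
$$
such that $g_\lm=\sum_{i=0}^dc_i\ell^i$ in the Tutte model on any number of colors.
\end{lemma}

\begin{proof}
For $j\geq2$, let $F_j$ be the $1$-gadget obtained by joining the terminal to the center of a new star on $j$ vertices. Summing over the color of that center gives
$$
F_j(c)=\st_j+tx_c\,\ell(c)^{j-1},\qquad\text{so}\qquad F_j=\ell^j-\st_1\ell^{j-1}+\st_j\ell^0.
$$
(This is an instance of the deletion-near-contraction relation of \cite{adoz}.)

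Identifying the terminals of several $1$-gadgets multiplies their functions. Let $a=r_1(\lm)$. Form $g_\lm$ in this way from $a$ copies of $F_{n+1}$, one copy of $F_{\lm_i}$ for each part $\lm_i\geq2$, and $\ell^{d-n(a+1)}$. The last exponent is nonnegative since $a\leq n$. Writing $\xi$ for a formal inverse of $\ell$, we have
$$
g_\lm=\ell^d\,\big(1-\st_1\xi+\st_{n+1}\xi^{n+1}\big)^a\prod_{\lm_i\geq2}\big(1-\st_1\xi+\st_{\lm_i}\xi^{\lm_i}\big).
$$
The coefficients $c_d$ and $c_{d-n}$ are those of $\xi^0$ and $\xi^n$ in the factor following $\ell^d$. Neither changes if we delete the term $\st_{n+1}\xi^{n+1}$. What remains is a polynomial in $\xi$ of degree $n$, with constant term $1$ and leading coefficient $(-\st_1)^a\prod_{\lm_i\geq2}\st_{\lm_i}=(-1)^a\st_\lm$.
\end{proof}

\begin{theorem}\label{thm:ratio}
Let $f\in R$ be homogeneous of degree $n\geq1$. Then there are connected simple graphs $G,G',K,K'$ with $|V(G)|=|V(G')|$ such that
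$$
XB_G-XB_{G'}=f\cdot(XB_K-XB_{K'})\qquad\text{and}\qquad X_K\neq X_{K'}.
$$
\end{theorem}

\begin{proof}
The powers of $t+3$ span $\ZZ[t]$, so $f$ is an integer combination of terms $(t+3)^e\st_\lm$ with $\lm\vdash n$. By repeating terms and inserting zeros, we may write
$$
f=\sum_{i=0}^r(-1)^ia_i
$$
with $r\geq1$, where each $a_i$ is either $0$ or of the form $(t+3)^{e_i}(-1)^{r_1(\lm)}\st_\lm$ for some $\lm\vdash n$. Let $d=n(n+1)$. If $a_i=0$, set $g_i=\ell^d$ and $e_i=0$. Otherwise let $g_i$ be the corresponding gadget $g_\lm$ of Lemma \ref{lem:star}. Let $e=\max_ie_i$.

\medskip\noindent\emph{An independent family.} We work with $k$-gadgets, where $k=1+3(e+r)$, of the form
$$
(g;\ Q_1,\dots,Q_e;\ L_1,\dots,L_r)=g\sqcup Q_1\sqcup\dots\sqcup Q_e\sqcup L_1\sqcup\dots\sqcup L_r.
$$
Here $g$ is a $1$-gadget, and each $Q_j$ and $L_j$ is a graph on three terminals. Let $\cB$ be the family of those for which $g\in\{\ell^0,\dots,\ell^d\}$ and all $Q_j$ and $L_j$ lie in $\cT$. It has $m=(d+1)5^{e+r}$ members.

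Consider the chromatic model with $N>4m(k+m)$ colors. The values $\ell(c)=p_1-x_c$ are distinct and $N>d$, so $\ell^0,\dots,\ell^d$ are linearly independent. The gadgets of $\cT$ are linearly independent by Lemma \ref{lem:tri}. Hence so are their tensor products, which form $\cB$.

Write $u=\{13\}$ and $w=\{12,23\}$, and single out the following $r+1$ members of $\cB$:
\begin{align*}
J_0&=(\ell^{d-n};\ w,\dots,w;\ u,\dots,u),\\
J_j&=(\ell^{d};\ u,\dots,u;\ u,\dots,u,w,u,\dots,u)\qquad(1\leq j\leq r),
\end{align*}
where in $J_j$ it is $L_j$ that equals $w$. List $\cB$ so that it begins with $J_0,\dots,J_r$. By Theorem \ref{thm:pairs}(ii) and Lemma \ref{lem:sep}, there is a connected frame $M$ whose twists $K$ and $K'$ by this list satisfy $X_K\neq X_{K'}$.

\medskip\noindent\emph{A second family.} For $0\leq i\leq r$, let $H_i=(g_i;\ Q_1,\dots,Q_e;\ L_1,\dots,L_r)$, where
$$
Q_j=\begin{cases}\Delta&\text{if }j\leq e_i,\\ \{13,23\}&\text{otherwise,}\end{cases}
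\qquad\qquad
L_j=\begin{cases}\{13,23\}&\text{if }j\in\{i,i+1\},\\ u&\text{otherwise.}\end{cases}
$$
Replace $J_0,\dots,J_r$ by $H_0,\dots,H_r$ in our list, and let $G$ and $G'$ be the twists of the same frame $M$ by the new list.

Now work in the Tutte model on any number of colors. By Lemma \ref{lem:star}, \eqref{eq:os} and \eqref{eq:tri}, each $H_i$ is a linear combination of $\cB$, with coefficients in $R$ that do not depend on the number of colors. These coefficients are products of the coefficients of the factors. The coefficients of $u$ and $w$ are
$$
(1,0)\text{ in }u,\qquad(1,1)\text{ in }\{13,23\},\qquad(1,t+3)\text{ in }\Delta.
$$
The coefficient of $\ell^d$ in $g_i$ is $1$. It follows that the coefficient of $J_0$ in $H_i$ is $a_i$. For $j\geq1$, the coefficient of $J_j$ in $H_i$ is $1$ if $j\in\{i,i+1\}$ and $0$ otherwise.

The matrix expressing the new list in terms of the old one is block triangular. One diagonal block is an identity matrix, and the other is
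$$
C=\begin{pmatrix}
a_0&1&&&\\
a_1&1&1&&\\
a_2&&1&\ddots&\\
\vdots&&&\ddots&1\\
a_r&&&&1
\end{pmatrix}.
$$
Deleting the first column and any one row of $C$ leaves a block diagonal matrix with unitriangular blocks. Hence $\det C=\sum_i(-1)^ia_i=f$.

For every $\kappa$, the determinant $D(\kappa)$ of the new list is therefore $f$ times that of the old list. Lemma \ref{lem:det} gives $Z(G)-Z(G')=f\cdot(Z(K)-Z(K'))$. As this holds for any number of colors, it is an identity in $\Lambda[t]$.
\end{proof}

\begin{cor}\label{cor:divide}
For every nonzero homogeneous $f\in\Lambda[t]$, there are connected simple graphs $G$ and $G'$ with the same number of vertices such that $XB_G-XB_{G'}$ is a nonzero multiple of $f$. If $f$ does not vanish at $t=-1$, then moreover $X_G\neq X_{G'}$.
\end{cor}

\begin{proof}
Choose $b\geq1$ and $a\geq0$ with $bt^ap_1f\in R$, and apply Theorem \ref{thm:ratio} to this element. Both assertions follow because $\Lambda[t]$ and $\Lambda$ are integral domains and $X_K\neq X_{K'}$.
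\end{proof}

This tells us exactly which specializations of $XB$ lose information.

\begin{cor}\label{cor:criterion}
Let $\varphi$ be a homomorphism from $\Lambda[t]$ to a commutative $\QQ$-algebra. The following are equivalent.
\begin{itemize}
\item[(i)] For connected simple graphs, $|V(G)|$ and $\varphi(XB_G)$ together determine $XB_G$.
\item[(ii)] The map $\varphi$ is injective on $\Lambda^n[t]$ for every $n$.
\end{itemize}
\end{cor}

\begin{proof}
Since $XB_G$ is homogeneous of degree $|V(G)|$, (ii) implies (i). If (ii) fails, apply Corollary \ref{cor:divide} to a nonzero homogeneous element of the kernel of $\varphi$.
\end{proof}

For example, no fixed number $N$ of colors is enough. Taking $f$ to be the elementary symmetric function $e_{N+1}$ gives graphs whose Tutte symmetric functions agree in $N$ variables, although their chromatic symmetric functions differ. We can also now disprove Loebl's conjecture.

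\begin{cor}\label{cor:loebl}
There are connected simple graphs $G$ and $G'$ such that $B_G(t,y,q)=B_{G'}(t,y,q)$ for every positive integer $y$, but $X_G\neq X_{G'}$. In particular, the $q$-dichromate is not equivalent to the $U$-polynomial.
\end{cor}

\begin{proof}
Define $\varphi:\Lambda[t]\to\QQ(q,z)[t]$ by $\varphi(t)=t$ and $\varphi(p_j)=(1-z^j)/(1-q^j)$. By \eqref{eq:qdi}, $B_G(t,y,q)$ is obtained from $\varphi(XB_G)$ by setting $z=q^y$.

The field $\QQ(q,z)$ has transcendence degree $2$, so the three elements $\varphi(p_j)/\varphi(p_1)^j$ with $j\in\{2,3,4\}$ satisfy a nonzero polynomial over $\QQ$. Clearing denominators gives a nonzero homogeneous $f\in\QQ[p_1,p_2,p_3,p_4]$ with $\varphi(f)=0$. This $f$ does not involve $t$, so Corollary \ref{cor:divide} provides $G$ and $G'$ with $\varphi(XB_G)=\varphi(XB_{G'})$ and $X_G\neq X_{G'}$.
\end{proof}

\section{Refinements of $XB$}

The coefficients of \eqref{eq:tri} depend on $t$, so we should expect this relation to fail when different colors have different edge weights. By Theorem \ref{thm:pairs}, that failure is all we need.

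\begin{theorem}\label{thm:V}
There are connected simple graphs $G$ and $G'$ with $XB_G=XB_{G'}$ and $V_G\neq V_{G'}$.
\end{theorem}

\begin{proof}
Consider the six $3$-gadgets of $\cT\cup\{\Delta\}$, and the $V$-model with $N>4\cdot6\cdot9$ colors. Suppose that these gadgets satisfy a nontrivial linear relation in this model. Since $\cT$ is linearly independent by Lemma \ref{lem:tri}, the relation expresses $\Delta$ as a combination of $\cT$. Restrict it to $\Omega_c$. By Lemma \ref{lem:tri}, it must agree there with \eqref{eq:tri} at $t=t_c$, so the coefficient of $\{12,23\}$ is $t_c+3$. This cannot hold for both $c=1$ and $c=2$. Hence the six gadgets are linearly independent.

By Theorem \ref{thm:pairs}(ii) and Lemma \ref{lem:sep}, there is a connected $(6,3)$-frame whose twists $G$ and $G'$ have different partition functions in the $V$-model. Thus $V_G\neq V_{G'}$.

On the other hand, \eqref{eq:tri} shows that the six gadgets are linearly dependent in the Tutte model on any number of colors. So $XB_G=XB_{G'}$ by Theorem \ref{thm:pairs}(i).
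\end{proof}

Since $V_G$ is a specialization of $\overline{U}_G$, this answers the question of Merino and Noble.

\begin{cor}\label{cor:mn}
There are connected simple graphs with the same $U$-polynomial and different strong $U$-polynomials.
\end{cor}

The argument also applies to the \emph{loopy polynomial} of \cite{loopy}. This is the universal invariant of multigraphs that is multiplicative over components and obeys the variant of deletion-contraction in which the contracted edge is kept as a loop. Write $G\oslash e$ for this contraction.

\begin{cor}\label{cor:loopy}
There are connected simple graphs with the same $U$-polynomial and different loopy polynomials.
\end{cor}

\begin{proof}
Take the model in which the $t_c$ are indeterminates and $x_c=(1+t_c)/t_c$. Extend $Z$ to multigraphs, regarding a loop as a monochromatic edge. Since $t_cx_c=1+t_c$, we have $Z(G)=Z(G\setminus e)+Z(G\oslash e)$ for every non-loop edge $e$. Thus $Z$ is an evaluation of the loopy polynomial.

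The summand of $\rho(\mathbf{n})$ indexed by $c$ is now a polynomial in $t_c$ of degree $n_c$, so $\rho$ is injective and the model is separating. The proof of Theorem \ref{thm:V} applies to it without change.
\end{proof}

The graphs in all of these results are large, and the sizes of their clouds come from an existence argument. It would be interesting to find the smallest examples for Corollaries \ref{cor:loebl} and \ref{cor:mn}. Our frames also contain many cycles, so the results say nothing about whether $X_G$ \cite{stanley} or its principal specialization \cite{loehr} distinguishes trees.

\end{document}
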